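\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\amb}{\mathbf{amb}}
\newcommand{\halt}{\mathbf{halt}}
\newcommand{\rec}{\mathbf{rec}\,}
\newcommand{\nat}{\mathbf{nat}}
\newcommand{\Let}[2]{\mathbf{let}\ #1\ \mathbf{in}\ #2}
\newcommand{\Case}[2]{\mathbf{case}\ #1\ \mathbf{of}\ #2}
\newcommand{\safe}{\mathsf{safe}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\lat}{\mathsf{later}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dle}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Div}{{\Uparrow}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tS}{\mathbf{S}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\To}{\Rightarrow}
\newcommand{\pre}[1]{\langle #1\rangle}

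\begin{document}

\title{A fully abstract semantics of McCarthy's amb}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We present a denotational semantics of McCarthy's bottom-avoiding choice operator amb in a simply typed call-by-value language where amb and recursion are available at all types and can be nested freely. The semantics is adequate for both convergence and divergence, and it is fully abstract for must testing, where tests may report success and read arbitrary input streams. Finding a denotational semantics of amb at higher types is a long-standing problem, and both the usual least fixed point models and all well-pointed models are known to fail. Our domains are defined by induction on types, without reference to syntax and without a quotient. They carry a hierarchy of topologies, and a function records separately what it can return now and what it can return later. Recursion is interpreted by a least fixed point nested inside a greatest one. As an application, the testing preorder over a Boolean ground type is decidable at all types.
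\end{abstract}

\section{Introduction}

McCarthy's operator $\amb(M,N)$ \cite{McCarthy} runs two programs side by side and returns the result of one that finishes. It is a basic form of fair concurrency, and it is what one needs to compute with partial representations of real numbers such as infinite Gray code \cite{Tsuiki}. Its purpose is to make programs terminate, so a useful semantics of $\amb$ has to account for divergence. For higher-order languages such a semantics has been missing. Berger and Tsuiki \cite{BT}, who extract provably total concurrent programs from proofs, work around the difficulty. Their operator denotes a pair, the choice is made in a second phase of the semantics, and their types prevent a thread from starting further threads.

Two obstacles stand in the way of a semantics of McCarthy's operator itself. Lassen, Levy and Panangaden \cite{LLP} showed that the usual least fixed point models, with divergence as least element, cannot be sensitive to divergence in the presence of $\amb$. Levy \cite{Levy} showed that the context lemma fails, which rules out every well-pointed model.

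The following example, modelled on Levy's, shows what goes wrong. Let $\halt$ be the program that stops the whole computation successfully, let $h$ be a variable of type $\nat\To\nat\To\nat$, and put
\begin{align*}
M_\now&=\amb\bigl(\lambda z.\halt,\ \Let{y=h\,0}{\lambda z.(y\,0;\halt)}\bigr),\\
M_\lat&=\lambda z.\,\Let{y=\amb(h\,0,\halt)}{(y\,0;\halt)}.
\end{align*}
Both programs return a function that calls a result of $h\,0$. The first obtains this result before it returns, the second afterwards. If a closed function is substituted for $h$, no test can tell them apart. Now bind $h$ by recursion. Every function returned by $\rec h.\lambda z.M_\now$ was built in finitely many steps from $\lambda z.\halt$, and so it terminates. The function returned by $\rec h.\lambda z.M_\lat$ can call itself forever.

We therefore let a function have two sets of results on each argument: those available \emph{now}, during the convergent computation in progress, and those available \emph{later}. For closed programs the two sets agree, but for variables they need not. A recursive definition must produce its present results inductively, while it may rely on its later results coinductively.

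This distinction alone does not give full abstraction. A test can start infinitely many threads and diverge just when all of them do. It can thus observe infinite properties, for instance that a returned function converges on every argument. Yet a program makes only finitely many calls before it returns. We express the resulting constraints as continuity with respect to a hierarchy of topologies.

Our main result (Theorem~\ref{thm-fa}) is that, for all programs $M,N$ of the same type, open or closed,
\[
\sem M\dle\sem N\quad\text{iff}\quad M\text{ passes every test that }N\text{ passes.}
\]
A test is a program context, and it is passed if no fair run is infinite. As in testing theory \cite{DH} and in Laird's models of nondeterminism \cite{Laird21}, a test may stop with success. It may also read input streams, which need not be computable, and it can otherwise be taken finite (Corollary~\ref{cor-fin}). For contexts without these two features the semantics remains sound, but we do not claim that it is complete.

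Organization of the paper: Sects.~\ref{sec-den} and~\ref{sec-op} give the denotational and the operational semantics and show that they agree (Thms.~\ref{thm-sound} and~\ref{thm-complete}). Sect.~\ref{sec-fa} proves definability and full abstraction (Thms.~\ref{thm-def} and~\ref{thm-fa}). Sect.~\ref{sec-app} contains two applications, and Sect.~\ref{sec-concl} discusses earlier work. The longer proofs are in Appendix~\ref{app}.

\section{Denotational semantics of locally angelic choice}\label{sec-den}

The choice made by $\amb(M,N)$ is local. It avoids the divergence of $M$ or $N$ but takes no account of what is done with the result.

\subsection{Programs and types}

Types, values and programs are given by
\begin{align*}
\rho,\sigma,\tau&::=\nat\mid\rho\To\sigma\\
U,V,W&::=x\mid n\mid\lambda x.M\mid\rec f.\lambda x.M\qquad(n\in\NN)\\
M,N,L&::=V\mid V\,W\mid\Let{x=M}{N}\mid\Case{V}{(M_n)_{n\in\NN}}\\
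&\qquad\mid\amb(M,N)\mid\halt.
\end{align*}
Terms are well-founded trees, simply typed in a finite context $\Gamma$. The two arguments of $\amb$ and its result have the same, arbitrary type, and $\halt$ exists at every type. The case construct provides the zero test and all functions $\NN\to\NN$, so call-by-value PCF with $\amb$ is a sublanguage. We write $M;N$ for a let whose variable is not used, and
\[
\Omega=(\rec f.\lambda x.f\,x)\,0,\qquad\safe(M)=\amb(M,\halt).
\]
The variable $z$ is always a dummy of type $\nat$.

\subsection{Layered domains}

A \emph{level} is an ordinal $j\le\omega+1$. A \emph{layered domain} is a directed complete partial order $(D,\dle)$, possibly without least element, with a Scott continuous map $x\mapsto x^+$ satisfying $x\dle x^+=x^{++}$, and with a preorder $\dle_j$ for each level, such that
\begin{itemize}
\item $x\dle_jy$ implies $x\dle_iy$ for $i<j$;
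\item $\dle_{\omega+1}$ is $\dle$, and $x\dle_\omega y$ iff $x\dle y^+$;
\item each set $\{x\mid x\dle_jy\}$ is closed under directed suprema.
\end{itemize}
The equivalence induced by $\dle_j$ is written $\sim_j$. Thus $x\sim_jx^+$ for $j\le\omega$. We call $x$ \emph{settled} if $x=x^+$. Finite products are formed componentwise.

A directed set $S$ is \emph{countably directed} if each of its countable subsets has an upper bound in $S$. It is \emph{$j$-directed} if it is countably directed, or $j=0$, or $j=i+1$ and $S$ lies in one $\sim_i$-class. A set is \emph{$j$-open} if it is upward closed for $\dle_j$ and meets every $j$-directed set whose supremum it contains. We write $\cl_j$ for the corresponding closure. When no level is mentioned, the level $\omega+1$ is meant.

\begin{lemma}\label{lem-top}
\begin{enumerate}
\item[(1)] The $j$-open sets form a topology in which each set $\{x\mid x\dle_jy\}$ is closed. If $i<j$ or $i=j=\omega$, countable intersections of $i$-open sets are $j$-open. If $O$ is open, then $\lat(O)=\{x\mid x^+\in O\}$ is $\omega$-open.
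\item[(2)] A map $F$ is continuous at every level iff, for every $j$, it preserves $\dle_j$ and satisfies $F(\bigsqcup S)\dle_j\bigsqcup F(S)$ for all $j$-directed $S$.
\item[(3)] A subset of $D\times E$ is $j$-open iff all its sections are.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is proved as for the Scott topology. The second follows from two observations. A countably directed set that meets each of countably many upward closed sets meets their intersection, and a directed subset of a $\sim_k$-class has its supremum in that class. The third follows from the Scott continuity of $(\cdot)^+$.

(2) For necessity, take preimages of the sets $\{x\mid x\dle_jy\}$. For sufficiency, note that $F$ maps $j$-directed sets to $j$-directed sets.

(3) Sections of $j$-open sets are $j$-open by (2). Conversely, let $O$ have $j$-open sections. Then $O$ is upward closed for $\dle_j$. Let $S$ be $j$-directed with supremum in $O$. Its projections $S_1,S_2$ are $j$-directed. So $(s_1,\bigsqcup S_2)\in O$ for some $s_1\in S_1$, and then $(s_1,s_2)\in O$ for some $s_2\in S_2$. This pair is below an element of $S$.\qed
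\end{proof}

We call the maps in (2) \emph{continuous}. They include $(\cdot)^+$, constants and projections, and they are closed under pairing. A \emph{morphism} is a continuous map that commutes with $(\cdot)^+$.

Let $f$ map $D$ to the closed subsets of $E$. It is \emph{semicontinuous} if $\{x\mid f(x)\text{ meets }O\}$ is $j$-open for all $j\ne\omega$ and all $j$-open $O$. In that case $f$ is monotone. It is \emph{equivariant} if $v\in f(x)$ implies $v^+\in f(x^+)$.

We can now interpret types. $D_\nat$ is $\NN$, with all preorders discrete. $D_{\rho\To\sigma}$ consists of the triples $d=(d_\now,d_\lat,d_\dv)$ such that
\begin{enumerate}
\item[(F1)] $d_\now$ and $d_\lat$ are semicontinuous maps from $D_\rho$ to the closed subsets of $D_\sigma$, and $d_\lat$ is equivariant;
\item[(F2)] $d_\now(a)\subseteq d_\lat(a)\subseteq\cl_j\,d_\now(a)$ for all $a$ and all finite $j$;
\item[(F3)] $d_\dv$ is an $\omega$-open subset of $D_\rho$.
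\end{enumerate}
The set $d_\dv$ contains the arguments on which $d$ may diverge. The order is pointwise inclusion in each component, and
\[
d^+=(d_\lat,d_\lat,d_\dv),\qquad
d\dle_je\ \text{ iff }\ \forall a\ \,d_\now(a)\subseteq\cl_j\,e_\now(a)\quad(j<\omega).
\]
The supremum of any family is obtained by taking unions and closing the result sets. This preserves (F1)--(F3), because $(\cdot)^+$ is continuous and a $j$-open set meets $\cl\,X$ iff it meets $X$. Hence $D_{\rho\To\sigma}$ is a layered domain and a complete lattice. Moreover $(\cdot)^+$ preserves \emph{all} suprema, and the sets $\{x\mid x\dle_jy\}$ are closed under all suprema. The domain $D_\Gamma$ of environments is the product of the domains of the variables.

The finite levels describe convergence. That $x\,0$ can return is a $0$-open property of $x$. That $x\,0$ can return a function which can converge on every numeral is $1$-open, and each further alternation of this kind raises the level by one. Divergence becomes visible at level $\omega$, and the difference between now and later at level $\omega+1$.

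\begin{lemma}\label{lem-app}
Let $j\ne\omega$.
\begin{enumerate}
\item[(1)] If $O$ is $j$-open, so is $\{(d,a)\mid d_\now(a)\text{ meets }O\}$. The set $\{(d,a)\mid a\in d_\dv\}$ is $\omega$-open.
\item[(2)] If $f$ is semicontinuous and $O$ is $j$-open, then $\{x\mid\exists v\in f(x)\ (x,v)\in O\}$ is $j$-open.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem-top}(3). In (1), the sections in $a$ are open at the required level by (F1) and (F3). The sections in $d$ are upward closed for the required preorder and contain a supremum only if they contain one of its members. For (2), the set $\{(x,x')\mid\exists v\in f(x')\ (x,v)\in O\}$ has $j$-open sections, and we take its preimage under the diagonal.\qed
\end{proof}

\subsection{Compact elements}

An element $c$ is \emph{$j$-compact} if $\up c=\{x\mid c\dle x\}$ is $j$-open. It is then compact at all higher levels too. An \emph{index} is a pair $(j,n)$ of a level and a natural number, and indices are ordered lexicographically. A \emph{ladder} for $v$ is an increasing family of elements $v_{j,n}\dle v$, its \emph{rungs}, such that $v_{j,n}$ is $j$-compact and every $j$-open set containing $v$ contains some $v_{j,n}$. Every $j$-compact $c\dle v$ is then below some $v_{j,n}$. Since $\{y\mid y\not\dle_jx\}$ is $j$-open, we also have
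\begin{equation}\label{eq-ladder}
v\dle_jx\quad\text{iff}\quad v_{j,n}\dle x\text{ for all }n.
\end{equation}

For compact $a\in D_\rho$ and $v\in D_\sigma$ we consider the following \emph{facts} about an unknown $x\in D_{\rho\To\sigma}$:
\[
[a,v]_\now:\ v\in x_\now(a),\qquad[a,v]_\lat:\ v\in x_\lat(a),\qquad[a]_\dv:\ a\in x_\dv.
\]
The first has level $j\ne\omega$ whenever $a$ and $v$ are $j$-compact. The other two have level $\omega$. By Lemmas~\ref{lem-top} and~\ref{lem-app}, the solutions of a fact of level $j$ form a $j$-open set. A \emph{$j$-description} is a countable set of facts of levels $\le j$, of which all but finitely many have a level $<j$ unless $j=\omega$. Its solutions again form a $j$-open set.

\begin{proposition}[Algebraicity]\label{prop-alg}
The following hold in every domain $D_\tau$.
\begin{enumerate}
\item[(1)] Every $j$-open set is a union of sets $\up c$ with $c$ $j$-compact.
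\item[(2)] If $c$ is compact, then $c^+$ has a ladder.
\item[(3)] For finite $j$, all $j$-compact elements are settled.
\item[(4)] If $\tau$ is a function type and $c$ is $j$-compact, then $\up c$ is the set of solutions of a $j$-description.
\item[(5)] There is a finite $J$ such that $\dle_j$ equals $\dle_J$ for all finite $j\ge J$.
\end{enumerate}
\end{proposition}

By (1), a closed set contains $x$ as soon as it contains all compact elements below $x$.

\subsection{Recursion}

Let $D$ be the domain of a function type. For $e\in D$ let $e^-$ be the supremum of the $\omega$-compact elements below $e$. Proposition~\ref{prop-alg}(1) gives
\begin{equation}\label{eq-adj}
e^-\dle x\quad\text{iff}\quad e\dle x^+.
\end{equation}
So $e\mapsto e^-$ preserves suprema, and $e^-$ is the least element of the $\sim_\omega$-class of $e$. It behaves like $e$ later and offers as little as possible now.

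For a morphism $\Phi:E\times D\to D$ and $\eta\in E$ put
\begin{align*}
\mu(\eta)&=\text{the least fixed point of }d\mapsto\Phi(\eta,d),\\
G(\eta,e)&=\text{the least fixed point of }d\mapsto\Phi(\eta,d\sqcup e^-).
\end{align*}
We call $e$ \emph{justified at $\eta$} if
\[
e\text{ is settled},\qquad e\dle G(\eta^+,e),\qquad e\dle_j\mu(\eta^+)\text{ for all finite }j.
\]
The second condition says that $e$ can be produced inductively, on the assumption that $e$ is available later. The third says that this assumption creates no new convergent behaviour. Finally, let
\[
\nu(\eta)=\bigsqcup\{e\mid e\text{ is justified at }\eta\},\qquad\Fix_\Phi(\eta)=G(\eta,\nu(\eta)).
\]

\begin{proposition}\label{prop-fix}
$\Fix_\Phi$ is a morphism, it is monotone in $\Phi$, and
\[
\nu(\eta)^-\dle\Fix_\Phi(\eta)=\Phi(\eta,\Fix_\Phi(\eta)).
\]
Furthermore, $\mu(\eta)\dle\nu(\eta)\dle_j\mu(\eta)$ for all finite $j$.
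\end{proposition}

\subsection{Denotational semantics}

A value $\Gamma\vdash V:\sigma$ denotes a map $\sem V:D_\Gamma\to D_\sigma$. A program $\Gamma\vdash M:\sigma$ denotes a pair $\sem M=(\res(M),\dv(M))$, where $\res(M)$ maps environments to closed subsets of $D_\sigma$ and $\dv(M)\subseteq D_\Gamma$. For values we set
\begin{gather*}
\sem x\eta=\eta(x),\qquad\sem n\eta=n,\qquad\sem{\rec f.\lambda x.M}=\Fix_{\sem{\lambda x.M}},\\
\sem{\lambda x.M}\eta=\bigl(\res(M)(\eta,\cdot),\ \res(M)(\eta^+,\cdot),\ \{a\mid(\eta,a)\in\dv(M)\}\bigr).
\end{gather*}
The results of programs are
\begin{align*}
\res(V)\eta&=\dn\sem V\eta,\qquad\res(\halt)\eta=\emptyset,\\
\res(V\,W)\eta&=(\sem V\eta)_\now(\sem W\eta),\\
\res(\Let{x=M}{N})\eta&=\cl\bigcup\{\res(N)(\eta,v)\mid v\in\res(M)\eta\},\\
\res(\amb(M,N))\eta&=\res(M)\eta\cup\res(N)\eta,
\end{align*}
and their divergences are
\begin{align*}
\dv(V)&=\dv(\halt)=\emptyset,\\
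\dv(V\,W)&=\{\eta\mid\sem W\eta\in(\sem V\eta)_\dv\},\\
\dv(\Let{x=M}{N})&=\dv(M)\cup\{\eta\mid\exists v\in\res(M)(\eta^+)\ (\eta,v)\in\dv(N)\},\\
\dv(\amb(M,N))&=\dv(M)\cap\dv(N).
\end{align*}
At $\eta$, the program $\Case{V}{(M_n)_n}$ behaves like $M_{\sem V\eta}$. We write $\sem M\dle\sem N$ for pointwise inclusion in both components. For closed $M$ we omit the environment and read $\dv(M)$ as a truth value. Note that $\amb$ is associative, commutative and idempotent.

\begin{proposition}\label{prop-sem}
Each $\sem V$ is a morphism, each $\res(M)$ is semicontinuous and equivariant, and each $\dv(M)$ is $\omega$-open. The denotation of a term is monotone in those of its subterms. The denotation of $M[W/x]$ at $\eta$ is that of $M$ at $(\eta,\sem W\eta)$, and likewise for values.
\end{proposition}

\begin{example}\label{ex-h}
Let $\tS=\nat\To\nat$ and $\tH=\nat\To\tS$. By (F2), every element of $D_\tS$ is settled. Besides the least element $\bot$ we need $\lp=(\emptyset,\emptyset,\NN)$, which has no results and may always diverge. We have $\lp\sim_j\bot$ for finite $j$. Hence $D_\tH$ contains the elements
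\[
h_0=(\{\bot\},\{\bot\},\emptyset)\ \dle\ h_*=(\{\bot\},\dn\lp,\emptyset)\ \dle\ h_1=(\dn\lp,\dn\lp,\emptyset),
\]
whose result maps are constant. They are equivalent at all finite levels, and $h_*^+=h_1$. If $h_1\dle x^+$, then each $x_\now(n)$ is nonempty by (F2), so $h_*\dle x$. Therefore $h_1^-=h_*$.

The programs $M_\now$ and $M_\lat$ of the Introduction have the same denotation at every settled $h$. At $h_*$, only $M_\lat$ has the result $\lp$. Both $\sem{\lambda z.M_\now}$ and $\sem{\lambda z.M_\lat}$ have $h_0$ as least and $h_1$ as greatest fixed point. But $h_1$ is justified only for the second. Accordingly, $\Fix$ yields $h_0$ for the first and $h_1$ for the second.
\end{example}

\section{Operational semantics}\label{sec-op}

In an execution, $\amb$ starts two threads under a fair scheduler, and $\halt$ stops all threads. We take as our definition the usual big-step description of fair execution by inductive convergence and coinductive divergence \cite{HM,LM,Levy}.

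\subsection{Convergence, divergence and tests}

For closed values put $(\lambda x.M)\bullet W=M[W/x]$, and $R\bullet W=M[R/f,W/x]$ if $R=\rec f.\lambda x.M$. The relation $\Downarrow$ (`may return') is the least relation between closed programs and values such that
\begin{itemize}
\item $V\Downarrow V$;
\item $V\,W\Downarrow V'$ if $V\bullet W\Downarrow V'$;
\item $\Case{k}{(M_n)_n}\Downarrow V$ if $M_k\Downarrow V$;
\item $\Let{x=M}{N}\Downarrow V'$ if $M\Downarrow V$ and $N[V/x]\Downarrow V'$;
\item $\amb(M,N)\Downarrow V$ if $M\Downarrow V$ or $N\Downarrow V$.
\end{itemize}
The predicate $\Div$ (`may diverge') is the largest one that holds only of programs of the following forms:
\begin{itemize}
\item $V\,W$ with $(V\bullet W)\Div$;
\item $\Case{k}{(M_n)_n}$ with $M_k\Div$;
\item $\Let{x=M}{N}$ with $M\Div$, or with $M\Downarrow V$ and $N[V/x]\Div$ for some $V$;
\item $\amb(M,N)$ with $M\Div$ and $N\Div$.
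\end{itemize}

A \emph{test} for programs $\Gamma\vdash M:\sigma$ is a context $C$ that turns them into closed programs of type $\nat$. We say that $M$ \emph{passes} $C$ if $C[M]\Div$ does not hold. We write $M\lesssim N$ if $M$ passes every test that $N$ passes.

\subsection{Computational adequacy}

\begin{theorem}[Computational Adequacy: Soundness]\label{thm-sound}
Let $M$ be closed. If $M\Div$, then $\dv(M)$ holds. If $M\Downarrow n$ for a numeral $n$, then $n\in\res(M)$.
\end{theorem}

The difficulty is to show that enough elements are justified. In the proof we read off a ladder for each value from its operational behaviour. The rung $(j,n)$ records, at level $j$, the calls whose cost is at most $n$.

\begin{theorem}[Computational Adequacy: Completeness]\label{thm-complete}
Let $M$ be closed. If $\dv(M)$ holds, then $M\Div$. If $v\in\res(M)$, then $M\Downarrow V$ for some $V$ with $v\dle\sem V$.
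\end{theorem}

In particular, $\Omega$ has no results and may diverge in every environment, so it is a unit for $\amb$. By monotonicity of the semantics we obtain:

\begin{corollary}\label{cor-adequate}
If $\sem M\dle\sem N$, then $M\lesssim N$, and $C[M]\Downarrow n$ implies $C[N]\Downarrow n$ for every test $C$.
\end{corollary}

\section{Definability and full abstraction}\label{sec-fa}

For the converse we show that each of the topologies is generated by sets that programs can detect.

\subsection{Testable sets}

A \emph{prefix} is a finite list $P=(y_1\gets M_1,\ldots,y_r\gets M_r)$, where $M_i$ may use $\Gamma$ and $y_1,\ldots,y_{i-1}$. A \emph{run} of $P$ from $\eta\in D_\Gamma$ is an environment $(\eta,v_1,\ldots,v_r)$ with $v_i\in\res(M_i)(\eta,v_1,\ldots,v_{i-1})$ for all $i$. We write $\pre PO$ for the set of $\eta$ from which $P$ has a run in $O$. We write $\Let PN$ for the nested let. Its result set at $\eta$ is the closure of the union of the sets $\res(N)\xi$ over all runs $\xi$ from $\eta$.

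The \emph{$\Sigma_j$-sets} of environments are defined for all contexts simultaneously.
\begin{itemize}
\item The $\Sigma_0$-sets are the sets $\pre P\top$, where $\top$ is the set of all environments.
\item The $\Sigma_\omega$-sets are the sets $\dv(L)$.
\item The $\Sigma_{i+1}$-sets, for $i\le\omega$, are the sets $\pre P\bigcap_{n\in\NN}O_n$ with each $O_n$ a $\Sigma_i$-set.
\end{itemize}
In the second clause we may replace $L$ by $L;\halt$. So we can assume that $L$ has no results and has any desired type. We tacitly regard a $\Sigma_j$-set as a $\Sigma_j$-set in every larger context.

\begin{lemma}\label{lem-sigma}
\begin{enumerate}
\item[(1)] For programs $M_n$ of the same type there is a program $\bigoplus_nM_n$ with results $\cl\bigcup_n\res(M_n)\eta$ and divergences $\bigcup_n\dv(M_n)$.
\item[(2)] Countable intersections of $\Sigma_\omega$-sets are $\Sigma_\omega$-sets.
\item[(3)] If $O$ is a $\Sigma_{\omega+1}$-set, then $\lat(O)$ is a $\Sigma_\omega$-set.
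\item[(4)] $\Sigma_j$-sets are $j$-open. An intersection of finitely many $\Sigma_j$-sets and countably many $\Sigma$-sets of lower levels is a $\Sigma_j$-set.
\end{enumerate}
\end{lemma}
\begin{proof}
For programs $L_n$ of type $\nat$ consider
\[
R=\rec f.\lambda x.\,\Case{x}{\bigl(\amb(L_n,f\,(n+1))\bigr)_n}.
\]
(1) Take $L_n=n$. Then $R\,0$ may return every numeral and cannot diverge. By adequacy, $\Let{x=R\,0}{\Case{x}{(M_n)_n}}$ is as required.

(2) We claim that $\dv(R\,0)=\bigcap_n\dv(L_n)$. The inclusion from left to right follows from the fixed point equation. If $\eta$ lies in the intersection, then $\lp=\lp^-$ is justified at $\eta$, and so $\lp\dle\sem R\eta$.

(3) By (2) we can write $O=\pre P\dv(L)$. Replace each $M_i$ in $P$ by $\safe(M_i)$, which has the same results and no divergences. Then $\dv(\Let PL)=\lat(O)$, by induction on the length of $P$. In the step, let $O'$ be the set defined by the rest of the prefix. We need that some $v\in\res(M_1)(\eta^+)$ has $(\eta^+,v^+)\in O'$ iff some such $v$ has $(\eta^+,v)\in O'$. This holds because $\res(M_1)$ is equivariant and $O'$ is upward closed.

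(4) Openness follows from Lemmas~\ref{lem-top}(1) and~\ref{lem-app}(2). A $\Sigma_i$-set is a $\Sigma_{i+1}$-set, by the empty prefix. For finite $i$, a $\Sigma_i$-set $O$ equals $\lat(O)$. It is therefore a $\Sigma_\omega$-set, by induction on $i$ using (2), (3) and $\top=\dv(\Omega)$. The claim on intersections now follows from (2) if $j=\omega$, and by concatenating prefixes otherwise.\qed
\end{proof}

The element $h_*$ of Example~\ref{ex-h} is not denoted by any closed value. The next lemma shows that a test can nevertheless use it. The test takes itself, through recursion, as the value of $h$, so that a premature use of $\lp$ would require an infinite regress.

\begin{lemma}\label{lem-loop}
If $O\subseteq D_\Gamma\times D_\tH$ is a $\Sigma_{\omega+1}$-set, then so is $\{\eta\mid(\eta,h_*)\in O\}$.
\end{lemma}
\begin{proof}
Write $O=\pre P\dv(L)$, where $L:\nat$ has no results, and let
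\[
U=\lambda z.\,\amb(\lambda z.\halt,\ \Let{P}{\lambda z.L}),\qquad R=\rec h.U,\qquad\Phi=\sem U.
\]
Then $\Phi$ has the value $h_1$ on $O$, the value $h_*$ on $\lat(O)\setminus O$, and the value $h_0$ elsewhere.

Suppose $(\eta,h_*)\in O$. Since $h_1^-=h_*$, we have $G(\eta,h_1)=G(\eta^+,h_1)=h_1$. Also $h_1\dle_jh_0\dle\mu(\eta^+)$ for finite $j$. Hence $h_1$ is justified, and $\sem R\eta=h_1$.

Suppose $(\eta,h_*)\notin O$. Every justified element is below $h_1$, so $\nu(\eta)^-\dle h_*$. Since $\Phi(\eta,h_*)\dle h_*$, it follows that $\sem R\eta\dle h_*$.

The set in question is therefore $\pre{y\gets R\,0}\dv(y\,0)$.\qed
\end{proof}

\subsection{The main theorems}

A map $F:D_\Gamma\to D_\tau$ is \emph{testable} if it commutes with $(\cdot)^+$ and, for all $j$, the preimage of every $j$-open set is a union of $\Sigma_j$-sets. A map $f$ from $D_\Gamma$ to the closed subsets of $D_\tau$ is \emph{testable} if it is equivariant and $\{\eta\mid f(\eta)\text{ meets }O\}$ is a union of $\Sigma_j$-sets for all $j\ne\omega$ and all $j$-open $O$.

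\begin{theorem}[Definability]\label{thm-def}
For every type $\tau$ and all contexts $\Gamma$:
\begin{enumerate}
\item[(T)] If $c\in D_\tau$ is $j$-compact, then $\up c$ is a $\Sigma_j$-set in the context $x:\tau$.
\item[(V)] If $\tau$ is a function type, $F:D_\Gamma\to D_\tau$ is testable and $c\dle F(\eta_0)$ is compact, then some value $V$ satisfies $\sem V\dle F$ pointwise and $c\dle\sem V\eta_0$.
\item[(P)] If $f$ is testable and $v\in f(\eta_0)\subseteq D_\tau$ is compact, then some program $M$ satisfies $\dv(M)=\emptyset$, $\res(M)\subseteq f$ pointwise, and $v\in\res(M)\eta_0$.
\end{enumerate}
\end{theorem}

The crucial part is (P). The program must return after finitely many calls, although it may take infinitely many to verify that $v$ is a permitted result. It therefore returns a function that continues the verification and climbs a ladder for $v^+$ as far as the verification succeeds. Continuity at all levels ensures that every position where it can get stuck is also a permitted result.

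\begin{theorem}[Full Abstraction]\label{thm-fa}
For all programs $\Gamma\vdash M,N:\sigma$,
\[
\sem M\dle\sem N\quad\text{iff}\quad M\lesssim N.
\]
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor-adequate}. Suppose $\sem M\not\dle\sem N$. Let $x_1,\ldots,x_r$ be the variables of $\Gamma$, put $V_M=\lambda x_1\ldots\lambda x_r.\lambda z.M$, and define $V_N$ likewise. If $\sem{V_M}\dle\sem{V_N}$ held, then applying the $\now$-components successively would give $\sem{\lambda z.M}\eta\dle\sem{\lambda z.N}\eta$ for all $\eta$, and hence $\sem M\dle\sem N$. So $\sem{V_M}\not\dle\sem{V_N}$.

Closed values have settled denotations, so $\sem{V_M}$ lies in the $\omega$-open set $\{y\mid y\not\dle_\omega\sem{V_N}\}$. By Proposition~\ref{prop-alg}(1), some $\omega$-compact $c$ is below $\sem{V_M}$ but not below $\sem{V_N}$. By Theorem~\ref{thm-def}(T), $\up c=\dv(L)$ for a program $L:\nat$ with free variable $x$. By adequacy, the test
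\[
\Let{x=\lambda x_1\ldots\lambda x_r.\lambda z.[\,\cdot\,]}{L}
\]
is passed by $N$ and not by $M$.\qed
\end{proof}

\section{Applications}\label{sec-app}

Call a term \emph{finitary} if each of its case expressions is a zero test (all $M_n$ with $n>0$ coincide) or a look-up (all $M_n$ are numerals). Such a term is an ordinary finite program with access to finitely many streams of numbers.

\begin{corollary}\label{cor-fin}
Theorem~\ref{thm-fa} remains true if only finitary tests are admitted.
\end{corollary}

The proof stores the test of Theorem~\ref{thm-fa} in the streams and runs an interpreter on it. Over a finite ground type no streams are needed.

\begin{corollary}
Replace $\nat$ by a ground type with the two values $0$ and $1$, so that all programs and tests are finite. Then Theorem~\ref{thm-fa} holds, and $\lesssim$ is decidable for open programs of all types.
\end{corollary}
\begin{proof}
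All domains are now finite, and the $j$-open sets are just the sets that are upward closed for $\dle_j$. Hence the domains and all denotations can be computed. The infinity of the ground type was used only in Lemma~\ref{lem-sigma}(1) and~(2). For a given context and type there are now finitely many denotations, so the binary versions of these statements suffice. They are provided by $\Let{x=\amb(0,1)}{\Case{x}{(M_0,M_1)}}$ and by $\amb(L_0,L_1)$.\qed
\end{proof}

In contrast, contextual equivalence in deterministic PCF over the Booleans is undecidable \cite{Loader}.

\section{Conclusion}\label{sec-concl}

We have given a compositional semantics of unrestricted $\amb$ at all simple types and shown that its order is exactly the must testing preorder. It avoids the obstacle of \cite{LLP} because it orders programs by inclusion of behaviours and does not interpret recursion as a least fixed point. It avoids the obstacle of \cite{Levy} because variables also range over unsettled elements. One such element accounts for all of them, in the sense that every compact element is definable from $h_*$ (see the proof of Theorem~\ref{thm-def}).

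\subsection{Related work}

Broy \cite{Broy} treated ambiguous choice in a first-order language of streams by taking several fixed points in succession. Our use of $\mu(\eta)$ to determine convergence before divergence continues this idea. At higher types, $\amb$ has mostly been studied operationally, through natural semantics \cite{HM,Moran}, cost-sensitive equivalences \cite{LM} and normal form simulations \cite{Lassen}. Levy \cite{Levy} records that no denotational semantics is known. He also shows that the context lemma holds if $\amb$ is confined to ground types. Berger and Tsuiki \cite{BT} prove adequacy for globally angelic choice and encode a local choice by lifting. Their denotations retain the two arguments of the choice as an ordered pair, and they do not aim at full abstraction. We are not aware of an earlier fully abstract model of $\amb$ at higher types.

Countable erratic choice is definable from $\amb$ and is better understood. Our use of countably directed sets is modelled on the $\omega_1$-continuity of Apt and Plotkin \cite{AP}. Birkedal, Bizjak and Schwinghammer \cite{BBS} reason about countable choice by step-indexed logical relations. Laird \cite{Laird06,Laird21} obtained full abstraction results for sequential languages with erratic choice. The language of \cite{Laird21} has natural numbers, recursion and a constant like our $\halt$. Its models are shown there to be fully abstract for bounded choice, but not for must testing with unbounded choice. None of these works treats bottom-avoiding choice.

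Marking uses of variables, and letting the marks govern an alternating fixed point, is an idea from higher-order model checking. It appears in the type system of Kobayashi and Ong \cite{KO} and in the models of Salvati and Walukiewicz \cite{SW} and of Grellois and Melli\`es \cite{GM}. Our `now' and `later' correspond to the two colours of a B\"uchi condition. The proof of Theorem~\ref{thm-sound} combines the extraction of types from runs in \cite{KO} with step indexing \cite{AM}. Lattices with a sequence of preorders were used by \'Esik and Rondogiannis \cite{ER} for non-monotone fixed points. The route to full abstraction through compact elements is Plotkin's \cite{Plotkin}, and their description by facts is in the spirit of \cite{Abramsky}.

\subsection{Further directions for research}

We have not characterized the equivalence induced by contexts without $\halt$, nor the one induced by tests with computable inputs only. For example, $x\,0;\Omega$ and $\Omega$ are separated in our model by $x=\lambda z.\halt$, although neither can return and both may diverge for every closed $x$ without $\halt$.

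A second direction is the extension to recursive types, where Proposition~\ref{prop-alg}(5) cannot be expected to hold. It would allow program extraction in the style of \cite{BT} to target a language with unrestricted $\amb$.

\appendix
\section{Proofs}\label{app}

We often use the following form of fixed point induction. A subset of a complete lattice that is closed under all suprema and under a monotone map contains the least fixed point of that map.

\subsection{Algebraicity (Proposition~\ref{prop-alg})}

We argue by induction on the type. For $\nat$ all claims are trivial. Assume them for $\rho$ and $\sigma$, and let $\tau=\rho\To\sigma$.

A \emph{table} is a countable family of facts, called \emph{entries}. Each entry carries an index $(j,n)$, where $j$ is a level of the fact, and we call $j$ the level of the entry. All entries of level $\omega$ carry the index $(\omega,0)$. Every other index is carried by finitely many entries. A table is \emph{saturated} if each entry $[a,v]_\now$ or $[a,v]_\lat$, of level $j$ say, satisfies the following.
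\begin{enumerate}
\item[(S1)] For each finite $i<j$ and each $i$-compact $u\dle v$ there is an entry $[a',v']_\now$ of level $i$ with $a'\dle a$ and $u\dle v'$.
\item[(S2)] If $j\ge\omega$, then $[a,v]_\lat$ is an entry, and for each compact $u\dle v^+$ there is an entry $[a',v']_\lat$ with $a'\dle a^+$ and $u\dle v'$.
\end{enumerate}

\begin{lemma}\label{lem-table}
A saturated table $T$ has a least solution $c_T$, and its entries of index $\le\alpha$ have a least solution $c_\alpha$. The $c_\alpha$ form a ladder for $c_T$ whose rungs of finite level are settled. Adding $[a,v]_\now$ at level $\omega+1$ for every entry $[a,v]_\lat$ gives a saturated table with least solution $c_T^+$.
\end{lemma}
\begin{proof}
Let $T'$ be either $T$ or the family of entries of index $\le\alpha$. Define $c$ by
\begin{align*}
c_\now(y)&=\cl\{v\mid[a,v]_\now\in T',\ a\dle y\},\\
c_\lat(y)&=\cl\{v\mid[a,v]_\now\in T'\text{ or }[a,v]_\lat\in T',\ a\dle y\},\\
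c_\dv&=\{y\mid a\dle y^+\text{ for some }[a]_\dv\in T'\}.
\end{align*}
Since each $a$ is compact, (F3) and semicontinuity at level $\omega+1$ hold. Let $i$ be finite and let $O$ be $i$-open. By (S1) and Proposition~\ref{prop-alg}(1) for $\sigma$, each of $c_\now(y)$ and $c_\lat(y)$ meets $O$ iff
\begin{equation}\label{eq-meet}
T'\text{ has an entry }[a,v]_\now\text{ of level}\le i\text{ with }a\dle y\text{ and }v\in O.
\end{equation}
This gives semicontinuity at level $i$, and (F2).

Equivariance of $c_\lat$ need only be checked on the generators $v$, because $(\cdot)^+$ is continuous. If the entry has finite level, then $v^+=v$. Otherwise $T'$ contains all entries of level $\omega$, and (S2) shows that $c_\lat(y^+)$ contains every compact element below $v^+$, hence $v^+$ itself. Thus $c\in D_\tau$. It is the least solution of $T'$, by (F1) and (F3) for an arbitrary solution.

The entries of index $\le(j,n)$ form a $j$-description, so $c_{j,n}$ is $j$-compact. For every $j$ we have $c_T\dle_j\bigsqcup_nc_{j,n}$. This follows from (\ref{eq-meet}) for finite $j$ and from (S2) for $j=\omega$, and it is clear for $j=\omega+1$. Consequently the chain $(c_{i+1,n})_n$ lies in the $\sim_i$-class of $c_T$. The chain $(c_{\omega,n})_n$ is constant. So each chain $(c_{j,n})_n$ is $j$-directed, and it meets every $j$-open set containing $c_T$. The remaining claims are immediate from the formulas for $c$.\qed
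\end{proof}

Fix $d\in D_\tau$. We show that every countable set of facts true of $d$ is contained in a saturated table true of $d$. Consider an entry $[a,v]_\now$ or $[a,v]_\lat$ that is true of $d$. Then $[a,v]_\lat$ is true of $d$. Take a ladder $(v_\alpha)$ for $v^+$.

For finite $i$ we have $v_{i,n}\dle v$, so $v_{i,n}\in d_\now(a)$ by (F2). By (F1) and the induction hypothesis, $v_{i,n}\in d_\now(a')$ for some $i$-compact $a'\dle a$. Adding these facts ensures (S1) for the entry. By equivariance, $v_{\omega+1,n}\in d_\lat(a^+)$, so $v_{\omega+1,n}\in d_\lat(a')$ for some compact $a'\dle a^+$. Adding these facts and $[a,v]_\lat$ ensures (S2). We repeat this step $\omega$ times for all entries, and assign indices by enumerating the entries of each level.

It follows that the elements $c_T$, for saturated tables $T$ true of $d$, form a countably directed set. Its supremum is $d$. Indeed, a compact $v\in d_\now(y)$ already lies in $d_\now(a)$ for some compact $a\dle y$, and similarly for the other components.

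Hence every $j$-open set containing $d$ contains some $c_T\dle d$, and therefore a rung $c_{j,n}\dle d$. This proves (1). If $d$ is $j$-compact, the same argument applied to $\up d$ gives $d=c_T=c_{j,n}$. With Lemma~\ref{lem-table} this proves (2), (3) and (4).

For (5), let $J$ be the bound for $\sigma$. If $J<j<\omega$, a subset of $D_\sigma$ is $j$-open iff it is upward closed for $\dle_J$ and meets every countably directed set whose supremum it contains. These topologies therefore coincide, and $J+1$ is a bound for $\tau$.\qed

\subsection{Recursion (Proposition~\ref{prop-fix})}

\emph{$\mu$ and $G$ are continuous.} We use Lemma~\ref{lem-top}(2). If $\eta\dle_j\eta'$, then $\{x\mid x\dle_j\mu(\eta')\}$ is closed under suprema and under $\Phi(\eta,\cdot)$, so it contains $\mu(\eta)$. Now let $S$ be $j$-directed and put $m=\bigsqcup\mu(S)$. The pairs $(s,\mu(s))$ form a $j$-directed set, so
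\[
\Phi(\textstyle\bigsqcup S,m)\dle_j\bigsqcup_{s\in S}\Phi(s,\mu(s))=m.
\]
Fixed point induction for $\{x\mid x\dle_jm\}$ gives $\mu(\bigsqcup S)\dle_jm$. This argument used only the continuity of $\Phi$. The map $(d,e)\mapsto d\sqcup e^-$ preserves suprema and all $\dle_j$, so the argument applies to $G$ as well.

\emph{$\nu$ is continuous.} The element $\nu(\eta)$ is itself justified. It is monotone in $\eta$ and in $\Phi$, and it depends only on $\eta^+$. The element $\mu(\eta^+)$ is settled, by fixed point induction, and it is below every $G(\eta^+,e)$. So it is justified, and for finite $j$
\[
\mu(\eta)\dle\mu(\eta^+)\dle\nu(\eta)\dle_j\mu(\eta^+)\dle_j\mu(\eta).
\]
Hence $\nu$ inherits the conditions of Lemma~\ref{lem-top}(2) at finite levels from $\mu$. As $\nu$ is constant on $\sim_\omega$-classes, it remains to prove $\nu(\eta)\dle\bigsqcup\nu(S)$ for countably directed $S$ with supremum $\eta$.

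Call $e$ \emph{small} if it is a countable supremum of elements $c^+$ with $c$ compact. The small elements below the settled element $\nu(\eta)$ form a countably directed set with supremum $\nu(\eta)$. For small $e$, each set $\{x\mid e\dle_jx\}$ is a countable intersection of open sets, by Proposition~\ref{prop-alg}(2) and (\ref{eq-ladder}). So it meets every countably directed set whose supremum it contains.

Let $e_0\dle\nu(\eta)$ be small. Since $\nu(\eta)$ is justified and $G$ and $\mu$ are continuous, we can successively choose $s_n\in S$ and small $e_{n+1}\dle\nu(\eta)$ with
\[
e_n\dle G(s_n^+,e_{n+1}),\qquad e_n\dle_j\mu(s_n^+)\text{ for all finite }j.
\]
Let $s\in S$ be an upper bound of the $s_n$. Then $\bigsqcup_ne_n$ is justified at $s$, so $e_0\dle\nu(s)$, as required. Thus $\nu$ and $\Fix_\Phi$ are continuous. Monotonicity of $\Fix_\Phi$ in $\Phi$ follows from that of $G$ and $\nu$.

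\emph{The equations.} Write $e=\nu(\eta)=\nu(\eta^+)$, and let $g$ be the least fixed point of $\Psi(d)=\Phi(\eta^+,d\sqcup e)$. Since $(e^-)^+=e$, we have $\Phi(\eta,d\sqcup e^-)^+=\Psi(d^+)$. As $(\cdot)^+$ preserves all suprema, transfinite iteration gives $G(\eta,e)^+=g$. In the same way, $G(\eta^+,e)^+=g$. Since $e\dle G(\eta^+,e)$, the element $G(\eta^+,e)$ is a fixed point of $\Psi$. It is below $g$, so it equals $g$. This shows
\[
\Fix_\Phi(\eta)^+=\Fix_\Phi(\eta^+)\sqsupseteq e.
\]
By (\ref{eq-adj}), $e^-\dle\Fix_\Phi(\eta)$. The fixed point equation now follows from that of $G$.\qed

\subsection{Well-definedness (Proposition~\ref{prop-sem})}

We use induction on terms. Recursion is handled by Proposition~\ref{prop-fix}, and application by Lemma~\ref{lem-app}(1). Application is equivariant because $v\in d_\now(a)$ implies $v^+\in d_\lat(a^+)=(d^+)_\now(a^+)$.

For let, semicontinuity follows from Lemma~\ref{lem-app}(2), and equivariance is checked on the generators of the closure. The second part of the divergence set is $\lat(O)$ for the open set $O=\{\eta\mid\exists v\in\res(M)\eta\ \,(\eta,v)\in\dv(N)\}$.

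For $\lambda x.M$, conditions (F1) and (F3) follow from the induction hypothesis, and (F2) follows from $\eta\dle\eta^+\dle_j\eta$. The denotation commutes with $(\cdot)^+$ because $\dv(M)$ is $\omega$-open. For $j\ne\omega$ and $j$-closed $X$, the sets $\{\eta\mid\res(M)(\eta,a)\subseteq X\}$ and $\{\eta\mid\res(M)(\eta^+,a)\subseteq X\}$ are $j$-closed. Together with the openness of $\dv(M)$, this yields the conditions of Lemma~\ref{lem-top}(2) for $j\ne\omega$. Those for $\omega$ follow from those for $\omega+1$ and commutation with $(\cdot)^+$. The other cases are immediate.

Monotonicity and the substitution property follow by induction as well. For the latter, note that each clause at $\eta$ refers only to $\eta$ and $\eta^+$, and that $\sem W(\eta^+)=(\sem W\eta)^+$.\qed

\subsection{Soundness (Theorem~\ref{thm-sound})}

Fix a closed program $M_0$. Let $\mathcal V$ be the least set of closed values that contains the numerals and all $U\theta$, where $U$ is a value subterm of $M_0$ and $\theta$ substitutes elements of $\mathcal V$ for the variables in scope. This set is countable. If $M$ is a subterm of $M_0$ and $\theta$ is such a substitution, then all arguments and results in a derivation of $M\theta\Downarrow V$ lie in $\mathcal V$, by induction on the derivation. From now on, closed values range over $\mathcal V$.

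Choose an injection $w:\mathcal V\times\mathcal V\to\{1,2,\ldots\}$, and give each step $V\,W\Downarrow V'$ of a derivation the weight $w(W,V')$. We write $M\Downarrow^kV$ if there is a derivation of total weight $k$.

\emph{Ladders of values.} By induction on types we define for each $V\in\mathcal V$ a settled element $|V|$ with a ladder $(V_\alpha)$. By (\ref{eq-ladder}) we will then have $V_{\omega+1,n}^+=|V|$ for all $n$. For a numeral, all these elements are the numeral itself. For a function $V$, they are given by Lemma~\ref{lem-table} for the following table. Whenever $V\bullet W\Downarrow^kV'$ and $m\ge k$, it has the entries
\begin{align*}
&[W_{j,m},V'_{j,m-k}]_\now\quad\text{with index }(j,m+w(W,V')),\text{ for each }j\ne\omega,\\
&[W_{\omega+1,m},V'_{\omega+1,m-k}]_\lat.
\end{align*}
Whenever $(V\bullet W)\Div$, it has the entry $[W_{\omega+1,0}]_\dv$.

Since $w$ is injective, each index other than $(\omega,0)$ is used finitely often. The table is saturated. Indeed, for $i\ne\omega$, an $i$-compact $u\dle|V'|$ is below some $V'_{i,m'}$, and (S1) and (S2) are witnessed by the entries for $W_{i,m'+k}$ and $V'_{i,m'}$. Each $\lat$-entry also occurs as a $\now$-entry, so $|V|$ is settled. For $j\ne\omega$ no entry has index $(j,0)$, so $V_{j,0}$ is the supremum of the preceding rungs. We define $\theta_\alpha$ and $|\theta|$ componentwise.

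\emph{Claim.} For all subterms $U,M$ of $M_0$, all $\theta$, all $j\ne\omega$ and all $n$:
\begin{enumerate}
\item[(a)] $(U\theta)_{j,n}\dle\sem U\theta_{j,n}$. If $U$ is a $\lambda$-abstraction, then even $(U\theta)_{j,n+1}\dle\sem U\theta_{j,n}$.
\item[(b)] If $M\theta\Downarrow^kV'$ and $k\le n$, then $V'_{j,n-k}\in\res(M)\theta_{j,n}$.
\item[(c)] If $M\theta\Div$, then $|\theta|\in\dv(M)$.
\end{enumerate}
The theorem is the case $M=M_0$. We prove the Claim by induction on subterms. Variables, numerals, values as programs, case, $\amb$ and $\halt$ are immediate.

\emph{Case $M=U_1\,U_2$.} Put $V=U_1\theta$ and $W=U_2\theta$. In (b) we have $V\bullet W\Downarrow^{k'}V'$ with $k=k'+w(W,V')$. For $m=n-w(W,V')$, the entry $[W_{j,m},V'_{j,n-k}]_\now$ has index $(j,n)$. So it is true of $V_{j,n}$, and (b) follows from (a). Likewise, (c) follows from (a) and the entry $[W_{\omega+1,0}]_\dv$.

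\emph{Case $M=\Let{x=N}{L}$.} Suppose $N\theta\Downarrow^kV$ and $L\theta[V/x]\Downarrow^lV'$ with $k+l\le n$. By the induction hypothesis,
\[
V_{j,n-k}\in\res(N)\theta_{j,n},\qquad V'_{j,n-k-l}\in\res(L)(\theta_{j,n-k},V_{j,n-k}).
\]
So (b) follows by monotonicity. In (c), the case $N\theta\Div$ is clear. Otherwise $N\theta\Downarrow^kV$ and $L\theta[V/x]\Div$ for some $k$ and $V$. Then $V_{\omega+1,0}\in\res(N)\theta_{\omega+1,k}\subseteq\res(N)|\theta|$ and $(|\theta|,|V|)\in\dv(L)$. As $|V|\sim_\omega V_{\omega+1,0}$, we get $|\theta|\in\dv(M)$.

\emph{Case $U=\lambda x.M$.} We check that $\sem U\theta_{j,n}$ satisfies every entry of index $\le(j,n+1)$ in the table of $U\theta$. For an entry $[W_{i,m},V'_{i,m-k}]_\now$ we have $(i,m)\le(j,n)$, since weights are positive. By (b),
\[
V'_{i,m-k}\in\res(M)(\theta_{i,m},W_{i,m})\subseteq\res(M)(\theta_{j,n},W_{i,m}).
\]
Entries of level $\omega$ matter only if $j=\omega+1$, and then $\theta_{j,n}^+=|\theta|$. The $\lat$-entries follow from (b) and $\theta_{\omega+1,m}\dle|\theta|$. The $\dv$-entries follow from (c) and $(|\theta|,|W|)\sim_\omega(\theta_{j,n},W_{\omega+1,0})$.

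\emph{Case $U=\rec f.U'$.} Put $R=U\theta$ and $\Phi=\sem{U'}$. The values $R$ and $U'\theta[R/f]$ have the same table. So (a) for the abstraction $U'$ gives
\begin{equation}\label{eq-step}
R_{j,n+1}\dle\Phi(\theta_{j,n},R_{j,n}).
\end{equation}
For finite $j$, induction on the index yields $R_{j,n}\dle\mu(\theta_{j,n})\dle\Fix_\Phi(\theta_{j,n})$, which is (a). With (\ref{eq-ladder}) it also yields $|R|\dle_j\mu(|\theta|)$.

For $j=\omega+1$, the rung $R_{j,0}=R_{\omega,0}$ is $\omega$-compact and hence below $|R|^-$. From (\ref{eq-step}) we get, by induction on $n$,
\[
R_{j,n+1}\dle G(\theta_{j,n},|R|).
\]
Taking suprema gives $|R|\dle G(|\theta|,|R|)$. Thus $|R|$ is justified at $\theta_{j,n}$, and
\[
R_{j,n}\dle G(\theta_{j,n},|R|)\dle\Fix_\Phi(\theta_{j,n}).
\]
This completes the proof of the Claim.\qed

\subsection{Completeness (Theorem~\ref{thm-complete})}

We define a relation $\lhd$ between elements and closed values by induction on types. For a closed program $M$ put
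\[
\mathcal R(M)=\cl\{v\mid v\lhd V\text{ for some }V\text{ with }M\Downarrow V\}.
\]
At $\nat$, the relation is equality. At function types, $d\lhd V$ means that $d\dle\sem V$ and that $d_\now(a)\subseteq\mathcal R(V\,W)$ whenever $a\lhd W$. At these types $\{d\mid d\lhd V\}$ is closed under all suprema. We show by induction on terms that $\eta\lhd\theta$ implies
\[
\sem V\eta\lhd V\theta\qquad\text{and}\qquad\res(M)\eta\subseteq\mathcal R(M\theta).
\]
The inequality $\sem V\eta\dle\sem{V\theta}$ holds by Proposition~\ref{prop-sem}. Only let and recursion need a further argument.

For $M=\Let{x=N}{L}$, the set $\{v\mid\res(L)(\eta,v)\subseteq\mathcal R(M\theta)\}$ is closed, by semicontinuity. By the induction hypothesis it contains every $v\lhd V$ with $N\theta\Downarrow V$. So it includes $\mathcal R(N\theta)$, and hence $\res(N)\eta$.

For $\rec f.U$, put $R=(\rec f.U)\theta$, $\Phi=\sem U$ and $I=\{d\mid d\lhd R\}$. The values $R$ and $U\theta[R/f]$ have the same denotation and the same reducts under $\bullet$. So the induction hypothesis shows that $I$ is closed under $\Phi(\eta,\cdot)$, and therefore $\mu(\eta)\in I$.

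Let $e=\nu(\eta)$. Since $\mu(\eta)\dle e\dle_j\mu(\eta)$ for finite $j$, the triple $x=(\mu(\eta)_\now,e_\lat,e_\dv)$ satisfies (F1)--(F3). We have $x^+=e$, so $e^-\dle x$. Thus $(e^-)_\now$ is pointwise contained in $\mu(\eta)_\now$. Moreover $e^-\dle\Fix_\Phi(\eta)\dle\sem R$. Hence $e^-\in I$. So $I$ is closed under $d\mapsto\Phi(\eta,d\sqcup e^-)$, and it contains $\Fix_\Phi(\eta)$.

Now let $M$ be closed. There are only countably many $V$ with $M\Downarrow V$, and each $\dn\sem V$ is $\omega$-closed because $\sem V$ is settled. By Lemma~\ref{lem-top}(1) the union of these sets is closed. It therefore includes $\mathcal R(M)$ and $\res(M)$. This is the statement about results.

The statement about divergence follows by coinduction, since the predicate $\dv$ on closed programs satisfies the clauses for $\Div$. For application, use the fixed point equation and substitution. For $\Let{x=N}{L}$, suppose $v\in\res(N)$ and $v\in\dv(L)$. Choose $V$ with $N\Downarrow V$ and $v\dle\sem V$. Then $\dv(L[V/x])$ holds. The other cases are immediate.\qed

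\subsection{Definability (Theorem~\ref{thm-def})}

We use induction on $\tau$, and we apply Lemma~\ref{lem-sigma} without further mention.

Let $\tau=\nat$. For (T), the set $\{k\}$ is $\pre{y\gets\Case{x}{(M_n)_n}}\top$, where $M_k=0$ and all other $M_n$ are $\halt$. For (P), choose a $\Sigma_0$-set $\pre P\top$ that contains $\eta_0$ and on which $v\in f(\eta)$, and take $M=\safe(\Let Pv)$.

Now let $\tau=\rho\To\sigma$, and assume the theorem for $\rho$ and $\sigma$.

\medskip\noindent\emph{Proof of (T).}
We first show that each compact $a\in D_\rho$ equals $\sem{V_a}h_*$ for some value $h:\tH\vdash V_a:\rho$. This is clear if $\rho=\nat$. Otherwise let $u$ be the supremum of the elements below $a$ that are compact at a finite level. By Proposition~\ref{prop-alg}, $u$ is settled and $u\sim_ja$ for all finite $j$. Let $O=\pre{y\gets h\,0}\dv(y\,0)$. Then $O\subseteq\lat(O)$ and $h_*\in\lat(O)\setminus O$. Define $F:D_\tH\to D_\rho$ to be $a^+$ on $O$, to be $a$ on $\lat(O)\setminus O$, and to be $u$ elsewhere.

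The map $F$ commutes with $(\cdot)^+$. The preimage of a $j$-open set is empty, or everything, or $\lat(O)$ with $j\ge\omega$, or $O$ with $j=\omega+1$. So $F$ is testable, and (V) for $\rho$ provides $V_a$. It follows that $\sem{V_a}h_1=a^+$. Since $h_1=\sem{\lambda z.\lambda z.\Omega}$, the element $a^+$ is denoted by a closed value $W_a$.

By Proposition~\ref{prop-alg}(4), it suffices to show that each fact of level $j$ defines a $\Sigma_j$-set. We use (T) for $\sigma$.
\begin{itemize}
\item If $[a,v]_\now$ has finite level $j$, then $a=a^+$, and the fact defines the $\Sigma_j$-set $\pre{y\gets x\,W_a}\{(x,y)\mid v\dle y\}$.
\item For $[a,v]_\now$ at level $\omega+1$, apply Lemma~\ref{lem-loop} to $\pre{y\gets x\,V_a}\{(x,h,y)\mid v\dle y\}$.
\item If $Q$ is the set defined by $[a,v]_\now$, then $[a,v]_\lat$ defines $\lat(Q)$.
\item The fact $[a]_\dv$ defines $\dv(x\,W_a)$.
\end{itemize}

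\noindent\emph{Proof of (V).}
Put $f(\eta,a)=F(\eta)_\now(a)$. Then $F(\eta)_\lat(a)=f(\eta^+,a)$, and $f$ is equivariant by (F1) and (F2). It is also testable. Indeed, suppose that $f(\eta,a)$ meets a $j$-open set $O$, where $j\ne\omega$. Choose a $j$-compact $a'\dle a$ such that $f(\eta,a')$ meets $O$. By Lemma~\ref{lem-app}(1) and the testability of $F$, there is a $\Sigma_j$-set $Q\ni\eta$ on which $f(\cdot,a')$ meets $O$. By (T) for $\rho$, the product $Q\times\up a'$ is a $\Sigma_j$-set. It contains $(\eta,a)$, and $f$ meets $O$ on it.

The set $\up c$ is defined by countably many facts, all true of $F(\eta_0)$. We choose a program in the context $\Gamma,x:\rho$ for each of them.
\begin{itemize}
\item For $[a,v]_\now$, apply (P) for $\sigma$ to $v\in f(\eta_0,a)$.
\item For $[a,v]_\lat$, apply (P) for $\sigma$ to $v\in f(\eta_0^+,a)$.
\item For $[a]_\dv$, choose an $\omega$-compact $a'\dle a$ in $F(\eta_0)_\dv$ and a $\Sigma_\omega$-set $Q\ni\eta_0$ on which $a'\in F(\eta)_\dv$. Take a program without results whose divergence set is $Q\times\up a'$.
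\end{itemize}
List these programs as $M_0,M_1,\ldots$, padding with $\halt$ if necessary, and put $V=\lambda x.\bigoplus_nM_n$. Each component of $\sem V\eta$ is contained in the corresponding component of $F(\eta)$, and $\sem V\eta_0$ satisfies all the facts.

\medskip\noindent\emph{Proof of (P).}
Take a ladder $(u_\alpha)$ for $v^+$, and let $J$ be as in Proposition~\ref{prop-alg}(5) for $\tau$. By (\ref{eq-ladder}), all rungs of level $\le\omega$ are below $v$, and all rungs of finite level above $J$ equal $\bigsqcup_nu_{J,n}$. Put
\[
v_{j,n}=u_{j,n}\quad(j<\omega),\qquad v_{\omega,n}=v,\qquad v_{\omega+1,n}=v\sqcup u_{\omega+1,n}.
\]
This family is increasing with supremum $v^+$. Every $j$-compact element below $v^+$ is below some $v_{j,n}$, and $v_{j,n}$ is $j$-compact for $j\ne\omega$. We have $v\in f(\eta_0)$ and, by equivariance, $v^+\in f(\eta_0^+)$. As $f$ is testable, we can choose
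\begin{itemize}
\item for each $(j,n)\le(J+1,0)$, a $\Sigma_j$-set $A_{j,n}\ni\eta_0$ on which $v_{j,n}\in f(\eta)$;
\item a $\Sigma_{\omega+1}$-set $B\ni\eta_0$ on which $v\in f(\eta)$;
\item for each $n$, a $\Sigma_{\omega+1}$-set $B_n\ni\eta_0^+$ on which $v_{\omega+1,n}\in f(\eta)$.
\end{itemize}
Write
\[
A_{0,0}=\pre{P_0}\top,\qquad A_{j+1,0}=\pre{P_{j+1}}\textstyle\bigcap_nA'_{j,n}\quad(j\le J),\qquad B=\pre{P'}B',
\]
where the $A'_{j,n}$ are $\Sigma_j$-sets and $B'$ is a $\Sigma_\omega$-set. Let $P$ be the concatenation of these finitely many prefixes, with distinct variables. Let $\Gamma'$ be $\Gamma$ extended by these variables, and regard all the sets above as subsets of $D_{\Gamma'}$.

We attach sets to indices as follows.
\begin{itemize}
\item To $(j,n)$ with $j\le J$ we attach $A_{j,n}$ and, if $n>0$, also $A'_{j,n-1}$.
\item To $(\omega,0)$ we attach $B'$ and all the sets $\lat(B_n)$.
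\item To $(\omega+1,n)$ we attach $B_n$.
\end{itemize}
Nothing is attached to other indices. Let $O_\alpha$ be the intersection of the sets attached to indices $\le\alpha$. These sets decrease, and $O_{j,n}$ is a $\Sigma_j$-set. Define $F:D_{\Gamma'}\to D_\tau$ by
\[
F(\xi)=\bigsqcup\{v_\alpha\mid\xi\in O_\alpha\}.
\]

\emph{$F$ commutes with $(\cdot)^+$.} For $j\le\omega$, the set $O_{j,n}$ contains $\xi$ iff it contains $\xi^+$. So if $\xi\notin O_{\omega,0}$, then $F(\xi)=F(\xi^+)$, and this is a supremum of settled elements. If $\xi\in O_{\omega,0}$, then $v\dle F(\xi)\dle v^+$ and $\xi^+$ lies in every $O_\alpha$. Hence $F(\xi)^+=v^+=F(\xi^+)$.

\emph{$F$ is testable.} Let $c\dle F(\xi)$ be $j$-compact, and choose $n$ with $c\dle v_{j,n}$. Let $Q$ be the intersection of those $O_\alpha$ with $\alpha\le(j,n)$ that contain $\xi$. It is a $\Sigma_j$-set containing $\xi$. If $\xi\in O_{j,n}$, then $F\sqsupseteq v_{j,n}$ on $Q$. Otherwise $F\sqsupseteq F(\xi)$ on $Q$. In both cases $F\sqsupseteq c$ on $Q$. This suffices by Proposition~\ref{prop-alg}(1).

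\emph{If $\xi$ is a run of $P$ from $\eta$, then $F(\xi)\in f(\eta)$.} The run $\xi$ contains runs of all the $P_j$ and of $P'$. So $\eta\in A_{0,0}$. If $j\le J$ and $\xi\in O_{j,n}$ for all $n$, then $\eta\in A_{j+1,0}$. If $\xi\in O_{\omega,0}$, then $\eta\in B$.

Suppose that $\xi$ lies in every $O_\alpha$. Then $F(\xi)$ is the supremum of the chain $(v_{\omega+1,n})_n$, which lies in $f(\eta)$ and in one $\sim_\omega$-class. As $f(\eta)$ is closed, it contains $F(\xi)$. Otherwise let $\alpha$ be least with $\xi\notin O_\alpha$. By the preceding paragraph, $\alpha$ is not of the form $(j,0)$ with $j\le J$. Three possibilities remain.
\begin{itemize}
\item If $\alpha=(j,n+1)$ with $j\le J$ or $j=\omega+1$, then $F(\xi)=v_{j,n}$, and $\eta$ lies in $A_{j,n}$ or in $B_n$, respectively.
\item If $\alpha=(\omega,0)$, then $F(\xi)=v_{J+1,0}$ and $\eta\in A_{J+1,0}$.
\item If $\alpha=(\omega+1,0)$, then $F(\xi)=v$ and $\eta\in B$.
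\end{itemize}
In each case $F(\xi)\in f(\eta)$.

Finally, $P$ has a run $\xi_0$ from $\eta_0$ that lies in $B'$ and in all the $A'_{j,n}$. Then $\xi_0\in O_{\omega,0}$, so $v\dle F(\xi_0)$. By (V) for $\tau$ there is a value $V$ with $\sem V\dle F$ and $v\dle\sem V\xi_0$. The program $M=\safe(\Let PV)$ is as required.\qed

\subsection{Finitary tests (Corollary~\ref{cor-fin})}

We replace the program $L$ in the proof of Theorem~\ref{thm-fa} by a finitary one with the same denotation, using a typed interpreter as in \cite{LP}. Let $\mathcal T$ be the finite set of subexpressions of $\tH$ and of the type of $V_M$. For types in $\mathcal T$, the proofs of Lemmas~\ref{lem-sigma} and~\ref{lem-loop} and of Theorem~\ref{thm-def} introduce no type outside $\mathcal T$. They remain valid if the $\Sigma$-sets are defined using such types only. So we may assume that all subterms of $L$ have types in $\mathcal T$.

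Number the subterm occurrences of $L$, and write variables as de Bruijn indices. Finitely many look-ups then give the following data about the subterm with number $k$: its outermost construct with the types involved, its numeral or variable index, its first child, and its next sibling. There are finitely many possibilities for the first item.

Say that a tuple $e=(e^\rho)_{\rho\in\mathcal T}$ with $e^\rho\in D_{\nat\To\rho}$ \emph{represents} $\eta$ if, for each variable in scope with index $i$ and type $\rho$,
\[
e^\rho_\now(i)=\dn\eta(i),\qquad e^\rho_\lat(i)=\dn(\eta(i)^+),\qquad i\notin e^\rho_\dv.
\]
Then $e^+$ represents $\eta^+$. A representation can be extended by a new variable, using the zero test and the predecessor.

Define curried functions $I_\sigma$, for $\sigma\in\mathcal T$, by simultaneous recursion. The program $I_\sigma\,k\,e$ inspects the subterm with number $k$. For a variable it calls the appropriate $e^\rho$. Otherwise it executes the same construct, with recursive calls in place of the immediate subterms and with $e$ extended under binders. Values in an application or a case expression are first obtained by let. The $n$th branch of a case expression is found by an auxiliary recursion on $n$ along the siblings. This is a finite system of equations. By Propositions~\ref{prop-fix} and~\ref{prop-sem}, nested uses of $\mathbf{rec}$ give finitary values whose denotations solve it.

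We claim that if $e$ represents $\eta$, then $I_\sigma\,k\,e$ has the same results and divergence as the subterm with number $k$ has at $\eta$. Since $L$ is well-founded, this follows from the equations by induction on subterms. For $\lambda$ and $\mathbf{rec}$, the induction hypothesis is applied to all extensions of $\eta$ and of $\eta^+$, which determine the denotation. For the auxiliary lets one uses that $\Let{x=V}{N}$ and $N[V/x]$ have the same denotation, by monotonicity. Applying $I_\nat$ to the number of $L$ and a representation of its variable $x$ gives the required program.\qed

\end{document}
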